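\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb R}
\newcommand{\mC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tM}{\widetilde M}
\newcommand{\fb}{\mathfrak b}

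\title[Weyl law of transmission eigenvalues]{The Weyl law of transmission eigenvalues: measurable coefficients and an almost sharp remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues of the interior transmission problem in dimension $d\ge2$. For bounded measurable coefficients in a Lipschitz domain, we prove that the Weyl law holds as soon as the problem is well posed at one frequency. On average, the counting function then differs from that of the two Dirichlet problems by $O(t^{(d-1)/2+\eps})$. Consequently, under the complementing condition of Agmon, Douglis, and Nirenberg alone, either every complex number is an eigenvalue or the Weyl law holds. For smooth anisotropic media satisfying the two usual contrast conditions, we obtain the Weyl law with remainder $O(t^{(d-1)/2+\eps})$. The exponent $(d-1)/2$ is optimal in both estimates. We also treat measurable media with equal principal parts, and we prove completeness of the generalized eigenfunctions with continuity assumed only at the boundary.
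\end{abstract}

\maketitle

\section{Introduction}

A time-harmonic wave can cross an inhomogeneity without being scattered only if its frequency corresponds to a transmission eigenvalue; see \cite{CCH,CV} for background. The underlying boundary value problem is not self-adjoint, and its spectrum is governed by the contrast between two media near the boundary. This paper is about the number of its eigenvalues.

Throughout, $\Omega\subset\mR^d$, $d\ge2$, is a bounded Lipschitz domain with boundary $\Gamma$ and outward unit normal $\nu$. For $j=1,2$, $A_j$ is a real, symmetric, uniformly positive definite matrix with entries in $L^\infty(\Omega)$, and $\Sigma_j\in L^\infty(\Omega)$ has a positive lower bound. We call $\lambda\in\mC$ a transmission eigenvalue if
\begin{equation}\label{TE}
\left\{\begin{array}{cl}
\dive(A_j\nabla u_j)+\lambda\Sigma_ju_j=0&\text{in }\Omega,\quad j=1,2,\\[4pt]
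u_1=u_2,\quad A_1\nabla u_1\cdot\nu=A_2\nabla u_2\cdot\nu&\text{on }\Gamma
\end{array}\right.
\end{equation}
has a non-zero solution in $[H^1(\Omega)]^2$. (The sign of $\lambda$ is opposite to that in \cite{NN21}.) The weak formulation uses the space $\cV=\{u\in[H^1(\Omega)]^2:u_1-u_2\in H^1_0(\Omega)\}$ and the forms
\[
a_{j,\lambda}(u,v)=\int_\Omega A_j\nabla u\cdot\nabla\bar v-\lambda\Sigma_ju\bar v,\qquad
a_\lambda(u,v)=a_{1,\lambda}(u_1,v_1)-a_{2,\lambda}(u_2,v_2).
\]
The problem is \emph{well posed at $\lambda$} if $a_\lambda$ defines an isomorphism of $\cV$ onto its antidual. If this happens for one $\lambda$, the eigenvalues $\lambda_k$ form a discrete set. Multiplicities and generalized eigenfunctions are then those of the compact solution operator on $[L^2(\Omega)]^2$, as in \cite{NN21}. Let $N(t)$ be the number of $\lambda_k$ with $|\lambda_k|\le t$. Let $N_D(t)$ be the sum of the counting functions of the Dirichlet problems for the two equations in \eqref{TE}. By a theorem of Birman and Solomyak \cite{BS},
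\begin{equation}\label{BS}
N_D(t)=\mathbf c\,t^{d/2}+o(t^{d/2}),\qquad
\mathbf c=\frac1{(2\pi)^d}\sum_{j=1}^2\int_\Omega\big|\{\xi:\langle A_j(x)\xi,\xi\rangle<\Sigma_j(x)\}\big|\,dx .
\end{equation}

Two contrast conditions appear in the literature. Put $q_j(x,\xi)=\langle A_j\nu,\nu\rangle\langle A_j\xi,\xi\rangle-\langle A_j\nu,\xi\rangle^2$. The first is the complementing condition of \cite{ADN},
\begin{equation}\label{C1}
q_1(x,\xi)\ne q_2(x,\xi)\quad\text{for all }x\in\Gamma\text{ and all }\xi\ne0\text{ with }\langle\xi,\nu\rangle=0 ,
\end{equation}
and the second is
\begin{equation}\label{C2}
\langle A_1\nu,\nu\rangle\Sigma_1\ne\langle A_2\nu,\nu\rangle\Sigma_2\quad\text{everywhere on }\Gamma .
\end{equation}
Weyl laws for smooth media are due to Lakshtanov and Vainberg \cite{LVb} and Robbiano \cite{R13,R16}. H.-M. Nguyen and Q.-H. Nguyen \cite{NN21} proved $N(t)\sim\mathbf c\,t^{d/2}$ and completeness under \eqref{C1} and \eqref{C2}, for $\Gamma$ of class $C^2$ and coefficients continuous in $\bar\Omega$. Fornerod and Nguyen \cite{FN} treated $A_1=A_2$, with $\Gamma$ of class $C^3$, $\Sigma_j\in C^1(\bar\Omega)$, and $\Sigma_1\ne\Sigma_2$ on $\Gamma$. For measurable coefficients, discreteness is known under several hypotheses \cite{BCH,Sy,Ki,NN17}. Vodev \cite{V23} found eigenvalue-free regions for scalar coefficients that are Lipschitz near $\Gamma$.

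Remainder estimates are known for smooth scalar coefficients $A_j=c_jI$. Under \eqref{C1} and \eqref{C2}, the results of Petkov and Vodev \cite{PV} and Vodev \cite{V15,V18} give the remainder $O(t^{(d-1)/2+\eps})$ if $(c_1-c_2)(c_1\Sigma_1-c_2\Sigma_2)<0$ on $\Gamma$ or if $c_1/\Sigma_1\ne c_2/\Sigma_2$ on $\Gamma$. In the remaining case they give $O(t^{d/2-1/5+\eps})$. The question of a remainder estimate for anisotropic media is raised in \cite{NN21}.

Our first result needs no regularity of the coefficients and no high-frequency resolvent estimate.

\begin{theorem}\label{thm1}
Assume that \eqref{TE} is well posed at some $\lambda\in\mC$. Then, for every $\eps>0$ and $t\ge1$,
\begin{equation}\label{mean}
\int_0^t|N(s)-N_D(s)|\,ds+\sum_{|\lambda_k|\le t}\dist\big(\lambda_k,[0,\infty)\big)\le C_\eps\,t^{\frac{d+1}2+\eps}.
\end{equation}
In particular, $N(t)=\mathbf c\,t^{d/2}+o(t^{d/2})$. If $N_D(t)=\mathbf c\,t^{d/2}+O(t^{(d-\alpha)/2})$ for some $\alpha\in(0,1/2)$, then $N$ satisfies the same estimate.
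\end{theorem}

For remainder estimates for $N_D$ with H\"older coefficients, see \cite{Z}. We say that $b\in L^\infty(\Omega)$ is \emph{continuous at $\Gamma$} if it has continuous boundary values and $\|b-b(x)\|_{L^\infty(\Omega\cap B(x,r))}\to0$ as $r\to0$, for each $x\in\Gamma$.

\begin{theorem}\label{thm2}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\Gamma$ is of class $C^1$, $A_1$ and $A_2$ are continuous at $\Gamma$, and \eqref{C1} holds;
\item[(b)] $A_1-A_2\ge cI$ almost everywhere near $\Gamma$, for some $c>0$.
\end{enumerate}
Then either every complex number is a transmission eigenvalue, or the hypothesis and the conclusions of Theorem~\ref{thm1} hold. The first alternative is excluded if, respectively,
\begin{enumerate}
\item[(a$'$)] $\Sigma_1$ and $\Sigma_2$ are continuous at $\Gamma$ and \eqref{C2} holds;
\item[(b$'$)] $\Sigma_1-\Sigma_2\ge c$ almost everywhere near $\Gamma$.
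\end{enumerate}
Under {\rm(a)} and {\rm(a$'$)}, the generalized eigenfunctions are complete in $[L^2(\Omega)]^2$.
\end{theorem}

The next theorem answers the question of \cite{NN21}. It also improves the remaining scalar case above.

\begin{theorem}\label{thm3}
Assume that $\Gamma$ is smooth, that $A_j,\Sigma_j\in C^\infty(\bar\Omega)$, and that \eqref{C1} and \eqref{C2} hold. Then, for every $\eps>0$,
\[
N(t)=\mathbf c\,t^{\frac d2}+O\big(t^{\frac{d-1}2+\eps}\big)\quad\text{as }t\to+\infty .
\]
\end{theorem}

When $A_1=A_2=A$, the problem is not well posed in $\cV$. Following \cite{Sy,R13}, one substitutes $u_1=v+\lambda w$ and $u_2=v$, which is a holomorphic change of unknowns for $\lambda\neq0$. This gives
\begin{equation}\label{TE2}
-\dive(A\nabla w)-(\Sigma_1-\Sigma_2)v=\lambda\Sigma_1w,\qquad-\dive(A\nabla v)=\lambda\Sigma_2v,\qquad(w,v)\in\cD_0\times\cD .
\end{equation}
Here $\cD$ is the closure of $\{v\in H^1(\Omega):\dive(A\nabla v)\in L^2(\Omega)\}$ for the norm $\|v\|_{L^2}+\|\dive(A\nabla v)\|_{L^2}$. The space $\cD_0$ consists of the $w\in H_0^1(\Omega)$ with $\dive(A\nabla w)\in L^2(\Omega)$ and $A\nabla w\cdot\nu=0$ on $\Gamma$. For Lipschitz $A$ these are the usual spaces, namely the maximal domain and $H^2_0(\Omega)$.

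\begin{theorem}\label{thm4}
Assume that $A_1=A_2$ and that, for some $c>0$, either $\Sigma_1-\Sigma_2\ge c$ or $\Sigma_2-\Sigma_1\ge c$ almost everywhere near $\Gamma$. Then the conclusions of Theorem~\ref{thm1} hold for the eigenvalues of \eqref{TE2}.
\end{theorem}

\begin{remark}
The examples of Section~\ref{sect-ex} show the following.
\begin{itemize}
\item The exponents in \eqref{mean} and in Theorem~\ref{thm3} are optimal up to $\eps$.
\item Both alternatives in Theorem~\ref{thm2} occur, and completeness can fail without \eqref{C2}.
\item Without \eqref{C1} the Weyl law can fail, even for analytic coefficients that satisfy \eqref{C2} and give a discrete spectrum.
\end{itemize}
We do not know whether $\eps$ can be removed, or whether the restriction $\alpha<1/2$ in Theorem~\ref{thm1} is necessary.
\end{remark}

We now describe the method. As in \cite{PV}, we compare $N$ with $N_D$ through a determinant on the boundary. Weighted estimates in the manner of Agmon \cite{Ag} show that the logarithm of this determinant is bounded above by roughly $|\lambda|^{(d-1)/2}$, for any measurable coefficients. The way we combine the Caccioppoli and Poincar\'e inequalities goes back to \cite{BH}. A matching lower bound is usually derived from resolvent estimates along rays, as in the theorems of Keldysh type \cite{Ma}. We derive it instead from a version of Carleman's formula \cite{Le} in the plane slit along $[0,\infty)$. This works because the critical order of growth in that domain is $1/2$, and $d\ge2$. For Theorem~\ref{thm3} we also need the lower bound close to the real axis. We approximate the Dirichlet-to-Neumann maps by square roots, as in \cite{V15,V18}, but by an operator argument that covers the glancing region. We then carry the lower bound towards the axis in finitely many steps. No thin eigenvalue-free region is needed.

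Section~\ref{sect-not} fixes the notation. Sections~\ref{sect-sv} and~\ref{sect-det} contain the singular value estimates and the analysis of determinants. The theorems are proved in Sections~\ref{sect-W}--\ref{sect-smooth}, and the examples are in Section~\ref{sect-ex}.

\section{Notations}\label{sect-not}

We put $\gamma=(d-1)/2$ and $\Omega_\tau=\{x\in\Omega:\dist(x,\Gamma)<\tau\}$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\|u\|_\lambda^2=\|\nabla u\|^2+|\lambda|\|u\|^2$. We write $a\lesssim b$ for $a\le Cb$.

Given $\kappa>0$, let $G_j$ be the inverse of $-\dive(A_j\nabla\cdot)+\kappa\Sigma_j$ with the Dirichlet condition, and let $H_j=G_j\Sigma_j$. The operator $G_j$ is self-adjoint on $L^2(\Omega)$, and $H_j$ is self-adjoint on $L^2(\Omega,\Sigma_jdx)$. Let
\[
X_j=\{u\in H^1(\Omega):\dive(A_j\nabla u)=\kappa\Sigma_ju\},
\]
with the $H^1$ norm, and let $Y_j$ be its closure in $L^2(\Omega)$. The operator $E_j:H^{1/2}(\Gamma)\to X_j$ solves the Dirichlet problem. We denote by $\Lambda_j(\lambda):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ the Dirichlet-to-Neumann map of the $j$-th equation in \eqref{TE}, and we put $M(\lambda)=\Lambda_1(\lambda)-\Lambda_2(\lambda)$.

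Singular values are denoted by $s_n$. We use freely Ky Fan's inequalities for sums and products, and the bound $|\det(I+K)|\le\prod(1+s_n(K))$. A characteristic value is the reciprocal of a non-zero eigenvalue. For a finitely meromorphic Fredholm family $F(z)$, the multiplicity at a point is $\frac1{2\pi i}\operatorname{tr}\oint F^{-1}F'\,dz$, see \cite{GS}. It is additive under products, and it is the same for $I-XY$ and $I-YX$. For $I-zT$ with $T$ compact it is the algebraic multiplicity. For $I+K(z)$ with $K(z)$ of trace class it is the order of the determinant.

\section{Singular values of spaces of solutions}\label{sect-sv}

Let $u\in H^1(\Omega)$ satisfy $-\dive(A_j\nabla u)+\kappa\Sigma_ju=f$. Let $w$ be real and Lipschitz, and assume that $u$ or $w$ vanishes on $\Gamma$. Testing with $w^2u$ gives
\begin{equation}\label{agmon}
a_{j,-\kappa}(wu,wu)=\Re\int_\Omega fw^2\bar u+\int_\Omega|u|^2A_j\nabla w\cdot\nabla w .
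\end{equation}
In particular, with $C_\tau$ independent of $\kappa$,
\begin{equation}\label{cacc}
\int_{\Omega\setminus\Omega_\tau}|\nabla u|^2+\kappa|u|^2\le C_\tau\|u\|^2\quad\text{for }u\in X_j .
\end{equation}

\begin{lemma}\label{lem-P}
There are $C_0,\eta_0>0$, depending only on $\Omega$, with the following property. For $0<h,\eta\le\eta_0$ put $\varrho=h+\eta\dist(\cdot,\Gamma)$. Then there is a subspace $Z\subset H^1(\Omega)$ of codimension at most $C_0\eta^{-1}h^{1-d}$ such that $\|v/\varrho\|\le C_0\|\nabla v\|$ for $v\in Z$.
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, for $x\in\Omega$ and small $r$ we have $|\Omega\cap B(x,r)|\gtrsim r^d$. Moreover, $\|v\|_{L^2(\Omega\cap B(x,r))}\le Cr\|\nabla v\|_{L^2(\Omega\cap B(x,Cr))}$ whenever $v$ has mean zero on $\Omega\cap B(x,r)$. Choose a maximal family of points $x_i\in\Omega$ for which the balls $B(x_i,\varrho(x_i)/4)$ are disjoint. As $\varrho$ is $\eta$-Lipschitz, the balls $B_i=B(x_i,\varrho(x_i))$ cover $\Omega$. Their $C$-fold dilates have bounded overlap, and $\varrho$ is comparable to $\varrho(x_i)$ on the $i$-th one. Since $|\Omega_\tau|\lesssim\tau$, the number of balls is $\lesssim\int_\Omega\varrho^{-d}\lesssim\eta^{-1}h^{1-d}$. Take for $Z$ the functions with mean zero on each $\Omega\cap B_i$.
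\end{proof}

\begin{proposition}\label{pro-sv}
Let $k\ge0$ and $W=b_0G_{j_1}b_1\cdots G_{j_k}b_k$, where $b_i\in L^\infty(\Omega)$. Then
\[
s_n\big(W:Y_j\to L^2(\Omega)\big)\lesssim n^{-k/\gamma},\qquad s_n\big(W:X_j\to L^2(\Omega)\big)\lesssim n^{-(k+1/2)/\gamma}.
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem-P} with $\eta$ fixed and small in terms of $k$. Let $0\le s\le2k+1$.

Let $u=G_if$ and $w=\varrho^{s+1}$, and assume that $wu\in Z$. Since $|\nabla w|\le(s+1)\eta\varrho^s$, \eqref{agmon} gives
\[
\|\varrho^su\|^2\lesssim\|\nabla(wu)\|^2\lesssim\|\varrho^{s+2}f\|\,\|\varrho^su\|+(s+1)^2\eta^2\|\varrho^su\|^2 .
\]
Hence $\|\varrho^sG_if\|\lesssim\|\varrho^{s+2}f\|$. Using this $k$ times, we obtain $\|Wu\|\lesssim\|\varrho^{2k}u\|$ under $O(h^{1-d})$ linear conditions on $u$.

Now let $u\in X_j$ and $w=\varrho^{s+1}-h^{s+1}$, and assume that $wu\in Z$. By \eqref{agmon}, $\|wu/\varrho\|\le\frac12\|\varrho^su\|$. Since $\varrho^s\le w/\varrho+h^s$, we get $\|\varrho^su\|\le2h^s\|u\|$. If this holds for $s=1$ and also $u\in Z$, then $\|u\|^2\le\|\varrho u\|\,\|u/\varrho\|\lesssim h\|u\|\,\|\nabla u\|$.

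Thus $\|Wu\|\lesssim h^{2k}\|u\|\lesssim h^{2k+1}\|\nabla u\|$ on a subspace of $X_j$ of codimension $O(h^{1-d})$. The min-max principle and the density of $X_j$ in $Y_j$ conclude the proof.
\end{proof}

\section{Perturbation determinants}\label{sect-det}

Let $\mathcal H$ and $\mathcal Y$ be separable Hilbert spaces. Let $T_0$ be compact on $\mathcal H$, let $U:\mathcal Y\to\mathcal H$ and $V:\mathcal H\to\mathcal Y$ be bounded, and put $T=T_0+UV$. We make two assumptions.
\begin{enumerate}
\item[(H1)] The characteristic values of $T_0$ form a set $S\subset(0,\infty)$. Their counting function satisfies $n_0(t)\lesssim t^{d/2}$, and $\|(I-zT_0)^{-1}\|\lesssim(1+|z|/\dist(z,S))^2$.
\item[(H2)] For some $a\in[0,1)$ we have $s_n(V)\lesssim n^{-(1-a)/\gamma}$, and $s_n(T_0^kU)\le C_kn^{-(k+a)/\gamma}$ for all $k\ge0$.
\end{enumerate}
Let $z_k$ be the characteristic values of $T$, and let $n(t)=\#\{k:|z_k|\le t\}$. Let $\mu$ be the counting measure of the $z_k$ minus that of $S$, both with multiplicities. Note that $\mu\ge0$ away from $(0,\infty)$.

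\begin{proposition}\label{pro-abs}
Under {\rm(H1)} and {\rm(H2)}, we have $n(t)\lesssim t^{d/2}$. Moreover, for every $\eps>0$ and $t\ge1$,
\[
\int_0^t|n(s)-n_0(s)|\,ds+\sum_{|z_k|\le t}\dist(z_k,[0,\infty))\le C_\eps t^{1+\gamma+\eps}.
\]
\end{proposition}

In the rest of this section, $0<\eps\le1/(2d+2)$ and $\sigma=\gamma+(d+1)\eps$. Thus $1/2<\sigma\le d/2$.

\subsection{The upper bound}
Put $B(z)=zV(I-zT_0)^{-1}U$. Since $I-zT=(I-zT_0)(I-z(I-zT_0)^{-1}UV)$, the multiplicity of $I-B$ at a point $z$ is $\mu(\{z\})$.

\begin{lemma}\label{lem-up}
For each $r\ge1$ one can write $B=\hat B+R$ on $\{|z|<r\}$, where $\hat B$ is a polynomial with $\hat B(0)=0$ and $\|\hat B\|\le1/2$, and $R$ is of trace class. With $\omega(z)=1+r/\dist(z,S)$,
\begin{equation}\label{up}
\sum_n\log\big(1+b\,s_n(R(z))\big)\le C_\eps\,r^\gamma\big(b\,r\,\omega(z)\big)^\eps\quad\text{for all }b\ge1 .
\end{equation}
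The function $D_r=\det\big((I-\hat B)^{-1}(I-B)\big)$ is meromorphic with divisor $\mu$, and $D_r(0)=1$. It satisfies $\log|D_r|\lesssim r^\gamma(r\omega)^\eps$ and
\begin{equation}\label{rayup}
\sup_\theta\int_0^r\log^+|D_r(te^{i\theta})|\,dt\lesssim r^{1+\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $K\ge2\gamma/\eps$ and write
\[
B(z)=\sum_{k=1}^Kz^kB_k+z^{K+1}V(I-zT_0)^{-1}T_0^KU,\qquad B_k=VT_0^{k-1}U .
\]
By (H2), $s_n(B_k)\lesssim n^{-k/\gamma}$. So there are operators $B_k'$ of rank $O(r^\gamma)$ with $\sum_kr^k\|B_k-B_k'\|\le1/2$. Put $\hat B=\sum_kz^k(B_k-B_k')$. Then $R$ is the sum of an operator of rank $O(r^\gamma)$ and norm $O(r^K)$, and of an operator with $s_n\lesssim r^{K+1}\omega^2n^{-K/\gamma}$. Hence the left side of \eqref{up} is
\[
\lesssim r^\gamma\log(2br\omega)+(b\,r^{K+1}\omega^2)^{\gamma/K},
\]
which proves \eqref{up}. Since $D_r=\det(I-(I-\hat B)^{-1}R)$, the pointwise bound follows with $b=2$. Finally, $\dist(te^{i\theta},S)\ge\dist(t,S)$, and the set $\{t\in[0,r]:\dist(t,S)<y\}$ has measure at most $2y\,n_0(2r)$ for $y\le r$. Therefore $\int_0^r\omega(te^{i\theta})^\eps dt\lesssim r^{1+\eps d/2}$, which gives \eqref{rayup}.
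\end{proof}

\subsection{The lower bound}
We use the coordinates $z=e^{s+i\theta}$, $0\le\theta\le2\pi$.

\begin{lemma}\label{lem-low}
Let $\rho\ge0$, $r=e^{\rho+10}$, and $u(s,\theta)=\log|D_r(e^{s+i\theta})|$. Then
\begin{equation}\label{low}
\sup_\theta\int_{\rho-2}^{\rho+2}|u(s,\theta)|\,ds+\int_{|s-\rho|\le2}\sin\frac\theta2\,d\mu\lesssim e^{\sigma\rho}.
\end{equation}
Moreover, $n(t)\lesssim t^{d/2}$.
\end{lemma}

\begin{proof}
By Jensen's formula, the mean of $u(s,\cdot)$ is
\[
\bar u(s)=\int_0^{e^s}\big(n(t)-n_0(t)\big)\frac{dt}t ,
\]
which does not depend on $r$. Put $I(\rho)=\int_{\rho-1}^\rho|\bar u|$. We have $\Delta u=2\pi\mu$ on the cylinder. Hence
\begin{equation}\label{green}
\iint u\,(a''b+ab'')\,ds\,d\theta=2\pi\int a(s)b(\theta)\,d\mu
\end{equation}
for $a\in C_c^\infty(-\infty,\rho+10)$ and for every Lipschitz function $b$ on the circle such that $b''$ is a measure. This follows by mollifying $b$, because $\int au\,ds$ is continuous in $\theta$.

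Let $\ell\ge10$. Below, $C$ is independent of $\ell$, while $C_\ell$ may depend on it. By \eqref{rayup},
\begin{equation}\label{uplus}
\sup_\theta\int_{\rho-\ell-1}^{\rho+10}u^+(s,\theta)\,ds\le C_\ell e^{\sigma\rho}.
\end{equation}
First take $b=\sin(\theta/2)$, so that $b''=-b/4+\delta_0$. Let $\chi\ge0$ be smooth, equal to $1$ on $[-4,4]$, and supported in $[-5,5]$. Let $\psi$ be a smooth step that goes from $0$ to $1$ on $[-1,0]$. Take
\[
a(s)=\psi(s-\rho+\ell)\int_s^\infty2\sinh\Big(\frac{s'-s}2\Big)\chi(s'-\rho)\,ds' .
\]
Then $a\ge0$, and $a\ge1/C$ on $J=[\rho-3,\rho+3]$. Also $a''-a/4=\chi(\cdot-\rho)+e_\ell$, where $e_\ell$ is supported in $[\rho-\ell-1,\rho-\ell]$ and $|e_\ell|\le Ce^{\ell/2}$. Identity \eqref{green} reads
\[
\iint\big(\chi(s-\rho)+e_\ell\big)\sin\frac\theta2\;u\,ds\,d\theta+\int a\,u(s,0)\,ds=2\pi\int a\sin\frac\theta2\,d\mu ,
\]
and the measure on the right is non-negative. We estimate the term containing $e_\ell$ by means of $|u|=2u^+-u$, and all positive parts by \eqref{uplus}. This yields
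\begin{equation}\label{carl}
\iint_{s\in J}\sin\frac\theta2\,|u|+\int_J|u(s,0)|\,ds+\int_{s\in J}\sin\frac\theta2\,d\mu\le K_\rho:=C_\ell e^{\sigma\rho}+Ce^{\ell/2}I(\rho-\ell).
\end{equation}

Next fix $\theta_0\in(0,2\pi)$ and take $b(\theta)=\min(\theta,\theta_0)(2\pi-\max(\theta,\theta_0))/2\pi$. Then $b''=\delta_0-\delta_{\theta_0}$ and $0\le b\le C\sin(\theta/2)$. Take $a\ge0$ supported in $J$ and equal to $1$ on $[\rho-2,\rho+2]$. By \eqref{green} and \eqref{carl}, $|\int a\,u(s,\theta_0)\,ds|\le CK_\rho$. Together with \eqref{uplus}, and after increasing $C_\ell$, this shows that the left side of \eqref{low} is at most $CK_\rho$.

Integrating in $\theta_0$, we obtain
\[
I(\rho)\le C_\ell e^{\sigma\rho}+Ce^{\ell/2}I(\rho-\ell).
\]
Since $\sigma>1/2$, we can fix $\ell$ with $Ce^{(1/2-\sigma)\ell}\le1/2$. As $I$ is bounded on $(-\infty,0]$, iteration gives $I(\rho)\lesssim e^{\sigma\rho}$. This proves \eqref{low}. It also gives $n(t)\lesssim t^{d/2}$, by the formula for $\bar u$.
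\end{proof}

\subsection{Proof of Proposition~\ref{pro-abs}}
Since $\dist(z,[0,\infty))\le2|z|\sin(\theta/2)$, the bound for the sum follows from \eqref{low}. For the integral, let $g(s)$ be the sign of $(n-n_0)(e^s)$ on $[\rho-1,\rho]$ and $0$ elsewhere. Put $G(s)=\int_s^\infty g$. Then
\[
\int_{\rho-1}^\rho|n-n_0|(e^s)\,ds=\int G\,d\mu .
\]
Let $\delta=e^{-d\rho/2}$ and $\tau(\theta)=(\delta^2+\sin^2(\theta/2))^{1/2}$. Let $\phi$ be a mollifier supported in $[-1/2,1/2]$, and set
\[
\widetilde G(s,\theta)=\int G(s-\tau(\theta)y)\,\phi(y)\,dy .
\]
This is a smooth, compactly supported function of $z$. Since $G$ is $1$-Lipschitz, $|\tau'|\lesssim1$, and $|\tau''|\lesssim1/\tau$, we have $|G-\widetilde G|\le\tau$ and $|\Delta\widetilde G|\lesssim1/\tau$. Both $G-\widetilde G$ and $\Delta\widetilde G$ vanish for $|s-\rho|>2$. By Lemma~\ref{lem-low},
\[
\int G\,d\mu\le\int_{|s-\rho|\le2}\tau\,d|\mu|+\frac1{2\pi}\iint|u\,\Delta\widetilde G|\lesssim e^{\sigma\rho}\Big(1+\int_0^{2\pi}\frac{d\theta}\tau\Big)\lesssim(1+\rho)e^{\sigma\rho}.
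\]
Multiply by $e^\rho$ and sum over integers $\rho$. Since $\eps$ is arbitrary, the proposition follows. \qed

\section{The Weyl law -- Proofs of Theorems~\ref{thm1} and~\ref{thm4}}\label{sect-W}

\subsection{Proof of Theorem~\ref{thm1}}
The operator defined by $a_\lambda$ depends on $\lambda$ through a compact term. By the analytic Fredholm theorem, the problem is well posed outside a discrete set. Fix $\kappa>0$ such that it is well posed at $-\kappa$. Let $J=\operatorname{diag}(\Sigma_1,-\Sigma_2)$, and define $T$ on $\mathcal H=[L^2(\Omega)]^2$ by
\[
Tf\in\cV,\qquad a_{-\kappa}(Tf,v)=(Jf,v)_{\mathcal H}\quad\text{for all }v\in\cV .
\]
The characteristic values of $T$ are the numbers $\lambda_k+\kappa$.

Put $E\varphi=(E_1\varphi,E_2\varphi)$. The decomposition $\cV=[H^1_0(\Omega)]^2\oplus E(H^{1/2}(\Gamma))$ is orthogonal for $a_{-\kappa}$. On the second summand the form is that of $M(-\kappa)$. So well-posedness at $-\kappa$ is equivalent to the invertibility of $M(-\kappa)$, and $T=T_0+UV$ with
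\[
T_0=\operatorname{diag}(H_1,H_2),\qquad U=E:H^{1/2}(\Gamma)\to\mathcal H,\qquad V=M(-\kappa)^{-1}E^*J .
\]
Assumption (H1) holds by the spectral theorem. Assumption (H2) holds with $a=1/2$, by Proposition~\ref{pro-sv}. We have $n(t-\kappa)\le N(t)\le n(t+\kappa)$ and $N_D(t)=n_0(t+\kappa)$. Also $\int_0^t(n_0(s+\kappa)-n_0(s-\kappa))\,ds\lesssim t^{d/2}$. Thus Proposition~\ref{pro-abs} gives \eqref{mean}.

Averaging the non-decreasing function $N$ over $[t-t^{3/4},t]$ and over $[t,t+t^{3/4}]$, we obtain
\[
N_D(t-t^{3/4})-Ct^{\frac d2-\frac14+\eps}\le N(t)\le N_D(t+t^{3/4})+Ct^{\frac d2-\frac14+\eps}.
\]
With \eqref{BS}, this proves the remaining assertions. \qed

\medskip
We record an identity for Section~\ref{sect-smooth}. Let $z=\lambda+\kappa$. The solution of the $j$-th equation in \eqref{TE} with trace $\varphi$ is $(I-zH_j)^{-1}E_j\varphi$. Testing against $E_j\psi$ gives
\begin{equation}\label{MB}
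M(\lambda)=M(-\kappa)-zE^*J(I-zT_0)^{-1}E=M(-\kappa)\big(I-B(z)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm4}}
Put $\Sigma=\Sigma_1-\Sigma_2$, and let $P$ be the orthogonal projection of $L^2(\Omega)$ onto $Y_1$. We claim that $\mathcal G=P\Sigma:Y_2\to Y_1$ is an isomorphism for large $\kappa$; compare \cite{Sy,Ki}. If $y_1\in X_1$ and $y_2\in X_2$ have the same trace, then
\[
y_2=y_1+\kappa G_2(\Sigma y_1),\qquad y_1=y_2-\kappa G_1(\Sigma y_2).
\]
So $y_1\mapsto y_2$ extends to an isomorphism $Y_1\to Y_2$. Since $G_j\ge0$, the number $\int\Sigma y_2\bar y_1$ is real and
\[
\int_\Omega\Sigma|y_1|^2\le\int_\Omega\Sigma y_2\bar y_1\le\int_\Omega\Sigma|y_2|^2 .
\]
Let $\kappa$ be large. By \eqref{cacc}, the left side is at least $\frac c2\|y_1\|^2$ if $\Sigma\ge c$ near $\Gamma$. The right side is at most $-\frac c2\|y_2\|^2$ if $\Sigma\le-c$ near $\Gamma$. The claim follows from the Lax--Milgram theorem.

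We have $\cD=H_2(L^2(\Omega))+Y_2$. By Green's formula, $\cD_0=\{H_1p:p\in L^2(\Omega),\ P\Sigma_1p=0\}$. Put $b=\Sigma/\Sigma_1$. It follows that the system
\[
-\dive(A\nabla w)+\kappa\Sigma_1w-\Sigma v=\Sigma_1f,\qquad-\dive(A\nabla v)+\kappa\Sigma_2v=\Sigma_2g
\]
has a unique solution $(w,v)=\mathbf S(f,g)$ in $\cD_0\times\cD$, namely
\[
v=H_2g+y,\qquad w=H_1(f+bv),\qquad y=-\mathcal G^{-1}P(\Sigma_1f+\Sigma H_2g).
\]
The eigenvalues of \eqref{TE2}, shifted by $\kappa$, are the characteristic values of $\mathbf S$. The injective operator $\Theta=\operatorname{diag}(H_1,I)$ satisfies $\mathbf S\Theta=\Theta T$, where $T=T_0+UV$ with
\[
T_0=\begin{pmatrix}H_1&bH_2\\0&H_2\end{pmatrix},\qquad Uy=(by,y)\ \ (y\in Y_2),\qquad V(f,g)=-\mathcal G^{-1}P(\Sigma_1H_1f+\Sigma H_2g).
\]
The range of $\mathbf S$ lies in that of $\Theta$. Hence $\mathbf S$ and $T$ have the same characteristic values, with the same multiplicities. Assumption (H1) holds because $T_0$ is triangular. Assumption (H2) holds with $a=0$, by Proposition~\ref{pro-sv} applied to the entries of $T_0^kU$ and of $V^*$. We conclude as for Theorem~\ref{thm1}. \qed

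\section{The dichotomy and the completeness -- Proof of Theorem~\ref{thm2}}

The following is a variant of the estimates in \cite{NN17,NN21}.

\begin{lemma}\label{lem-ray}
Assume {\rm(a)} and {\rm(a$'$)}, and let $\theta_0>0$. If $|\Im\lambda|\ge\theta_0|\lambda|$ and $|\lambda|$ is large, then the problem is well posed at $\lambda$ and
\begin{equation}\label{infsup}
\|u\|_\lambda\lesssim\sup_{v\in\cV\setminus\{0\}}|a_\lambda(u,v)|/\|v\|_\lambda\quad\text{for }u\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
For such $\lambda$ we have $|a_{j,\lambda}(w,w)|\gtrsim\|w\|_\lambda^2$ for all $w\in H^1$. So \eqref{infsup} holds for $u\in[H_0^1]^2$, with test functions in $[H_0^1]^2$.

Consider first a half-space, with the coefficients frozen at a point of $\Gamma$. Write $u=u^0+u^1$, where $u^0\in[H^1_0]^2$ and $u^1$ solves the homogeneous equations with trace $\varphi$. The term $u^0$ is controlled by the previous remark. The norm $\|u^1\|_\lambda^2$ is comparable to $\int(|\xi|^2+|\lambda|)^{1/2}|\hat\varphi|^2d\xi$. The operator $M(\lambda)$ is the Fourier multiplier $\sqrt{\Delta_1}-\sqrt{\Delta_2}$, where $\Delta_j=q_j(\xi)-\lambda\langle A_j\nu,\nu\rangle\Sigma_j$. By \eqref{C1} and \eqref{C2}, $|\Delta_1-\Delta_2|\gtrsim|\xi|^2+|\lambda|$. So the modulus of the multiplier is $\gtrsim(|\xi|^2+|\lambda|)^{1/2}$, and \eqref{infsup} follows in this case. The estimate survives a small $L^\infty$ perturbation of the coefficients.

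Near a point of $\Gamma$, a $C^1$ flattening whose differential at that point is orthogonal produces such a perturbation. Take a finite smooth partition of unity in which each function $\chi$ is supported either in one of these charts or in $\Omega$. We have
\[
|a_\lambda(\chi u,v)-a_\lambda(u,\chi v)|\lesssim|\lambda|^{-1/2}\|u\|_\lambda\|v\|_\lambda .
\]
Adding the estimates for the functions $\chi u$ gives \eqref{infsup} for large $|\lambda|$. The same estimate at $\bar\lambda$ gives surjectivity.
\end{proof}

Assume (b) and (b$'$), and let $u=E_1\varphi$. By Dirichlet's principle and \eqref{cacc},
\[
\langle M(-\kappa)\varphi,\varphi\rangle\ge a_{1,-\kappa}(u,u)-a_{2,-\kappa}(u,u)\ge c\|u\|_\kappa^2-C\|u\|^2\ge\frac c2\|u\|_\kappa^2
\]
for large $\kappa$. So the problem is well posed at $-\kappa$, as is known from \cite{BCH}.

Now assume only (a) or (b). Replacing $\Sigma_1$ and $\Sigma_2$ by suitable constants, we can arrange (a$'$) or (b$'$). This changes $a_\lambda$ by a compact form. Hence $a_\lambda$ defines a Fredholm operator of index zero for every $\lambda$. If some $\lambda$ is not an eigenvalue, the problem is well posed at $\lambda$, and Theorem~\ref{thm1} applies.

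It remains to prove completeness under (a) and (a$'$). The operator $T$ of Section~\ref{sect-W} satisfies $s_n(T)\lesssim n^{-2/d}$. By Lemma~\ref{lem-ray}, $(I-zT)^{-1}$ is bounded at infinity along every non-real ray. For an operator in a Schatten class, this implies that the closed span of the generalized eigenvectors contains the range \cite[Theorem XI.9.29]{DS}. The range of $T$ is dense, because $T$ is injective and $T^*=JTJ^{-1}$. \qed

\section{The remainder for smooth coefficients -- Proof of Theorem~\ref{thm3}}\label{sect-smooth}

In this section $h>0$ is small and $\lambda=h^{-2}\zeta$. We write $|\cdot|_s$ for the norm of the semiclassical Sobolev space $H^s=H^s_h(\Gamma)$. We fix $\eps=1/(2L+2)$, where $L$ is a large integer. Implicit constants may depend on $\eps$, but constants $C$ that appear in exponents do not.

\subsection{The Dirichlet-to-Neumann map}
We consider one medium and drop the index $j$. Let $(x,y)\in[0,x_0)\times\Gamma$ be boundary normal coordinates for the metric $\Sigma A^{-1}$. Write $\Sigma$ times Lebesgue measure as $w\,dx\,dy$, where $dy$ is the surface measure. Then $m:=w|_{x=0}=(\langle A\nu,\nu\rangle\Sigma)^{1/2}$. The substitution $v=w^{1/2}u$ turns $\mathcal L=-\Sigma^{-1}\dive(A\nabla\cdot)$ into $-\partial_x^2+Q(x)$. Here $Q(x)$ is a smooth family of real, self-adjoint, elliptic differential operators on $\Gamma$, and $Q(0)$ has principal symbol $q/m^2$. Put $\cT=h^2Q(0)$.

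If $(h^2\mathcal L-\zeta)u=0$ in $\Omega$ and $v(0)=f$, define $\cN f=-h\partial_xv(0)$. Then
\begin{equation}\label{LN}
h\Lambda(\lambda)=m^{1/2}\cN m^{1/2}+h\beta
\end{equation}
for a smooth real function $\beta$. For $\Im\zeta>0$ we have $\Im(\cN f,f)\le0$, and therefore
\begin{equation}\label{diss}
|(\cN-ib)f|_0\ge b|f|_0\quad\text{for }b>0 .
\end{equation}

\begin{lemma}\label{lem-DN}
Let $|\zeta-1|\le1/2$, $\theta=\Im\zeta\ge h$, and $h\le\vartheta\le1/4$. Put $p=(\cT-1-i\vartheta)^{1/2}$, with $\Re p>0$. Then
\[
|(\cN-p)pf|_0\lesssim\log(1/h)\Big(\frac h\theta|f|_2+|\zeta-1-i\vartheta|\,|f|_0\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi(x)$ be a cut-off function in the collar, equal to $1$ near $0$.

\smallskip\noindent\underline{Step 1.} We claim that if $(h^2\mathcal L-\zeta)u=F$ in $\Omega$, then
\begin{equation}\label{rel}
|h\partial_xv(0)+\cN v(0)|_0\lesssim(h\theta)^{-1/2}\|F\| .
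\end{equation}
Subtracting a homogeneous solution, we may assume that $v(0)=0$. Then $\|u\|+\|h\nabla u\|\lesssim\|F\|/\theta$. Multiply the equation for $v$ by $\chi\partial_x\bar v$ and take real parts. This Rellich identity gives
\[
|h\partial_xv(0)|_0^2\lesssim\|u\|^2+\|h\nabla u\|^2+(\theta\|u\|+\|F\|)\|\nabla u\|\lesssim(h\theta)^{-1}\|F\|^2,
\]
which is \eqref{rel}. By Green's formula and duality, a homogeneous solution with $v(0)=f$ satisfies $\|u\|\lesssim(h/\theta)^{1/2}|f|_0$.

\smallskip\noindent\underline{Step 2.} Let $f$ lie in the spectral subspace $\{\cT\le10\}$, and let $v$ be the corresponding homogeneous solution. By elliptic regularity, the semiclassical $H^2$ norm of $v$ on the support of $\chi$ is $\lesssim\|u\|+h^{1/2}|f|_2\lesssim(h/\theta)^{1/2}|f|_0$. The function $\tilde v=\chi h\partial_xv$ therefore solves the equation with a right side of norm $\lesssim h(h/\theta)^{1/2}|f|_0$. Its Cauchy data are $\tilde v(0)=-\cN f$ and $h\partial_x\tilde v(0)=(\cT-\zeta)f$. By \eqref{rel},
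\begin{equation}\label{sq}
|(\cN^2-p^2)f|_0\lesssim\eta|f|_0,\qquad\eta:=h/\theta+|\zeta-1-i\vartheta| .
\end{equation}

\smallskip\noindent\underline{Step 3.} Put $Z=\cN-p$. We split $f$ according to the spectrum of $\cT$.

In the subspace $\{|p|^2\le4\eta\}$, \eqref{sq} gives $|(\cN-i\sqrt\eta)(\cN+i\sqrt\eta)f|_0\lesssim\eta|f|_0$. By \eqref{diss}, $|Zf|_0\lesssim\sqrt\eta|f|_0$. Hence $|Zpf|_0\lesssim\eta|f|_0$.

On $\{\cT\le1\}$ the argument of $p$ lies in $[-\pi/2,-\pi/4]$. Let $\Pi$ be the spectral projection onto a piece of this set where $b\le|p|\le2b$. On such a piece, $|p+6ib|\le5.7\,b$. We have
\[
(\cN-6ib)Z\Pi=(\cN^2-p^2)\Pi-Z\Pi(p+6ib).
\]
Since $\Pi$ has finite rank, \eqref{diss} and \eqref{sq} give $\|Z\Pi\|\lesssim\eta/b$, and so $\|Zp\Pi\|\lesssim\eta$. There are $O(\log(1/h))$ dyadic pieces.

In the subspace $\{\cT>1,\ |p|^2>4\eta\}$, put $p_0=(\cT-\zeta)^{1/2}$. There $\Re p_0$, $|p_0|$, and $|p|$ are comparable, $|p_0|^2\ge\theta$, and $|(p_0-p)p|\lesssim|\zeta-1-i\vartheta|$. The function $\chi e^{-xp_0/h}g$ solves the equation with a right side of norm
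\[
\lesssim\big\|xe^{-xp_0/h}(1+\cT)g\big\|_{L^2(\mR_+\times\Gamma)}\lesssim h^{3/2}\big||p_0|^{-3/2}(1+\cT)g\big|_0 .
\]
Applying \eqref{rel} with $g=pf$, we get $|(\cN-p_0)pf|_0\lesssim h\theta^{-3/4}|f|_2$. The three cases together prove the lemma.
\end{proof}

\subsection{The model operator}
For $h^{1/2-\eps}\le\vartheta\le1/4$, let $p_j=(\cT_j-1-i\vartheta)^{1/2}$, and put
\[
\cA_j=m_j^{1/2}p_jm_j^{1/2},\qquad\cM=\cA_1-\cA_2 .
\]
We add the subscript $\vartheta$ when necessary. The symbol $o(1)$ stands for an operator on $L^2(\Gamma)$ whose norm tends to $0$ with $h$, uniformly in the parameters.

\begin{lemma}\label{lem-model}
The operator $\cM:H^1\to H^0$ is invertible, and $\cW_j=\cA_j^{-1}\cM^{-1}$ satisfies
\begin{equation}\label{W}
\|\cW_j\|_{H^0\to H^2}\lesssim1/\vartheta,\qquad s_n(\cW_j:H^0\to H^0)\lesssim1+h^{1-d}/n .
\end{equation}
Moreover, for $\zeta$ as in Lemma~\ref{lem-DN}, the operator $Z_j=h\Lambda_j(\lambda)-\cA_j$ satisfies
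\begin{equation}\label{Z}
|Z_j\cA_jf|_0\lesssim\log(1/h)\Big(\frac h{\Im\zeta}|f|_2+|\zeta-1-i\vartheta|\,|f|_0\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $K=O_k(\delta)$ if $\|K\|_{H^{a+k}\to H^a}\le C_a\delta$ for all $a$. Thus $p_j=O_1(1)$ and $p_j^{-1}=O_{-1}(\vartheta^{-1/2})$. Let $R_s=(\cT_j-1-i\vartheta-is)^{-1}$. The integral formula for the square root gives, with a numerical constant $c$,
\[
[p_j,K]=c\int_0^\infty s^{1/2}R_s[\cT_j,K]R_s\,ds .
\]
We have $R_s=O_0((\vartheta+s)^{-1})$ and $R_s=O_{-1/2}((1+s)^{1/4}(\vartheta+s)^{-1})$. Hence $[\cT_j,K]=O_k(\delta)$ implies $[p_j,K]=O_{k-1/2}(\delta\vartheta^{-1/2})$. For a smooth function $b$ this gives $[p_j,b]=O_{1/2}(h\vartheta^{-1/2})$. Applied twice to $[\cT_1,\cT_2]=O_3(h)$, it gives $[p_1,p_2]=O_2(h/\vartheta)$. In particular $p_j^{-1}m_jp_j=O_0(1)$, so \eqref{Z} follows from \eqref{LN} and Lemma~\ref{lem-DN}.

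Put $\cS=\cA_1+\cA_2$. By these commutator bounds, both $\cM\cS$ and $\cS\cM$ are of the form $\cP+O_2(h/\vartheta)$, where
\[
\cP=m_1\cT_1m_1-m_2\cT_2m_2-(1+i\vartheta)(m_1^2-m_2^2).
\]
By \eqref{C2}, $m_1^2-m_2^2$ does not vanish. So $\cP=(m_1^2-m_2^2)(\cT'-1-i\vartheta)$, where the differential operator $\cT'$ is self-adjoint on $L^2(\Gamma,|m_1^2-m_2^2|dy)$. It is elliptic by \eqref{C1}. Hence $\|\cP^{-1}\|_{H^0\to H^2}\lesssim1/\vartheta$. By the Weyl law with remainder on a closed manifold \cite{Ho68}, each of $\cT'$, $\cT_1$, $\cT_2$ has $O(\tau h^{1-d})$ eigenvalues in $[1-\tau,1+\tau]$, for $h\le\tau\le1/2$. Therefore
\begin{equation}\label{sP}
s_n(\cP^{-1})+s_n(p_j^{-1})^2\lesssim1+h^{1-d}/n .
\end{equation}
Since $h/\vartheta^2\le h^{2\eps}$, both $\cM\cS$ and $\cS\cM$ have inverses of the form $\cP^{-1}(I+o(1))$. Thus $\cM$ is onto. So is its formal adjoint, which is its complex conjugate. Hence $\cM$ is invertible.

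The argument of $p_j$ lies in $(-\pi/2,0)$, so
\[
\Re e^{i\pi/4}(\cS f,f)\gtrsim\big||p_1|^{1/2}m_1^{1/2}f\big|_0^2\gtrsim\vartheta^{1/2}|f|_{1/2}^2 .
\]
Also, $\cS$ differs by a uniformly bounded operator from the elliptic first-order operator $\sum_jm_j^{1/2}(1+\cT_j)^{1/2}m_j^{1/2}$. It follows that $\cS$ is invertible, with $\|\cS^{-1}\|_{H^0\to H^1}\lesssim\vartheta^{-1/2}$, and that $|p_1|^{1/2}m_1^{1/2}\cS^{-1}m_1^{1/2}|p_1|^{1/2}$ is uniformly bounded. By \eqref{sP}, $s_n(\cS^{-1})^2\lesssim1+h^{1-d}/n$.

Finally, $\cM^{-1}=\cS(\cM\cS)^{-1}=\cS(\cS\cM)^{-1}(I+o(1))$ and $\cS=2\cA_j+(-1)^j\cM$. Hence
\[
\cW_j=\big(2(\cS\cM)^{-1}+(-1)^j\cA_j^{-1}\cS^{-1}\big)(I+o(1)),
\]
and \eqref{W} follows.
\end{proof}

Since $(hM-\cM)\cM^{-1}=Z_1\cA_1\cW_1-Z_2\cA_2\cW_2$, Lemma~\ref{lem-model} gives
\begin{equation}\label{top}
(hM)^{-1}=\cM_\vartheta^{-1}(I+o(1))\quad\text{at }\zeta=1+i\vartheta,\qquad h^{1/2-\eps}\le\vartheta\le1/4 .
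\end{equation}

\subsection{A lower bound near the real axis}
Let $D_r$ be the determinant of Lemma~\ref{lem-up} for the operators in the proof of Theorem~\ref{thm1}, with $r=e^{10}h^{-2}$. Put $u(\zeta)=\log|D_r(h^{-2}\zeta+\kappa)|$. We denote by $\fb$ any bound of the form $C_\eps h^{1-d-C\eps}$. Lemma~\ref{lem-up} gives
\begin{equation}\label{uup}
u(\zeta)\le\fb\,|\Im\zeta|^{-\eps}\quad\text{for }|\zeta|\le2 .
\end{equation}
Let $\mathsf B_\theta$ be the closed disc with center $1+i\theta$ and radius $|\theta|/4$.

\begin{lemma}\label{lem-har}
Let $0<\theta\le\Theta$, and let $w\le0$ be subharmonic in $\{|\zeta-1|<8\Theta,\ \Im\zeta>\theta/2\}$. Then $\max_{\mathsf B_\theta}w\ge C(\Theta/\theta)\max_{\mathsf B_\Theta}w$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $g$ be the Green function, with pole $1+i\theta$, of the disc with center $1+i(\theta/2+3\Theta)$ and radius $3\Theta$. Then $g\lesssim1$ on $\partial\mathsf B_\theta$ and $g\gtrsim\theta/\Theta$ on $\mathsf B_\Theta$. By the maximum principle, $w\le c\,g\max_{\mathsf B_\theta}w$ in that disc outside $\mathsf B_\theta$. The claim follows.
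\end{proof}

\begin{proposition}\label{pro-low}
For $h^{1-2\eps}\le|\theta|\le1/4$, we have $\max_{\mathsf B_\theta}u\ge-\fb$.
\end{proposition}

\begin{proof}
We treat $\theta>0$; the other case is the same after complex conjugation. For $1\le l\le L$ put
\[
\vartheta_l=h^{1/2-l\eps},\qquad\theta_l=h^{1-\eps}/\vartheta_l,\qquad\cR_l=\{|\zeta-1|<8\vartheta_l,\ \Im\zeta>\theta_l/2\}.
\]
Put also $\theta_0=\vartheta_0=\vartheta_1$. Then $\theta_L=h^{1-2\eps}$ and $\theta_{l-1}\vartheta_l=h^{1-2\eps}$.

\smallskip\noindent\underline{Step 1: finite rank corrections.} Let $\Pi_j$ be the spectral projection of $\cT_j$ onto $\{\cT_j\le h^{-\eps}\}$. Its rank is at most $\fb$. With $\vartheta=\vartheta_l$ and $\zeta\in\cR_l$, define
\[
F_l=Z_1\cA_1\Pi_1\cA_1^{-1}-Z_2\cA_2\Pi_2\cA_2^{-1},\qquad\tM_l=hM-F_l .
\]
Both are holomorphic in $\zeta$. In $\cR_l$ we have $h/\Im\zeta\le2h^\eps\vartheta_l$ and $|\zeta-1-i\vartheta_l|\le9\vartheta_l$. Also $|(I-\Pi_j)f|_0\lesssim h^\eps|f|_2$. So \eqref{W} and \eqref{Z} give $\|Z_j\cA_j(I-\Pi_j)\cW_j\|\lesssim h^\eps\log(1/h)$, that is,
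\begin{equation}\label{tMinv}
\tM_l^{-1}=\cM_{\vartheta_l}^{-1}(I+o(1))\quad\text{in }\cR_l .
\end{equation}
Put $F_0=0$, $\tM_0=hM$, and $\zeta_0=1+i\theta_0$. By \eqref{top}, formula \eqref{tMinv} also holds for $l=0$ at the point $\zeta_0$.

Let $k\in\{l-1,l\}$. We have $\|Z_j\cA_j\Pi_j\|\lesssim\vartheta_lh^{-\eps}\log(1/h)$. Moreover $\cA_{j,\vartheta_l}^{-1}\cM_{\vartheta_k}^{-1}=(\cA_{j,\vartheta_l}^{-1}\cA_{j,\vartheta_k})\cW_{j,\vartheta_k}$, and the first factor is uniformly bounded because $\vartheta_k\le\vartheta_l$. Summing \eqref{W} over $n\le\operatorname{rank}\Pi_j$, we obtain the trace norm bound
\begin{equation}\label{tr}
\|F_l\tM_k^{-1}\|_{\rm tr}\le\vartheta_l\fb\qquad(k=l-1,\ l)
\end{equation}
at the points of $\cR_l$ where \eqref{tMinv} holds for the index $k$.

\smallskip\noindent\underline{Step 2: descent.} Put $d_l=\det(I+F_l\tM_l^{-1})=\det(hM\tM_l^{-1})$, so that $d_0=1$. By \eqref{tr}, $\log|d_l|\le\vartheta_l\fb$ in $\cR_l$. For $l\ge1$, let $\zeta_l\in\mathsf B_{\theta_l}$ be a point where $|d_l|$ is maximal. Put $a_l=\log^+(1/|d_l(\zeta_l)|)$, so that $a_0=0$. At $\zeta_{l-1}$ we have
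\[
d_{l-1}=d_l\,\det\big(I+(F_{l-1}-F_l)\tM_{l-1}^{-1}\big).
\]
By \eqref{tr}, $\log|d_l(\zeta_{l-1})|\ge-a_{l-1}-2\vartheta_l\fb$. Apply Lemma~\ref{lem-har} to $\log|d_l|-\vartheta_l\fb$, with $\Theta=\theta_{l-1}$. For $\theta_l\le\theta\le\theta_{l-1}$ this gives
\[
\theta\max_{\mathsf B_\theta}\log|d_l|\ge-C\big(\theta_{l-1}a_{l-1}+h^{1-2\eps}\fb\big).
\]
Taking $\theta=\theta_l$, we get $\theta_la_l\le C^{l+1}h^{1-2\eps}\fb$ by induction. The number of steps depends only on $\eps$, and $\theta\ge h^{1-2\eps}$. We conclude that
\begin{equation}\label{dl}
\max_{\mathsf B_\theta}\log|d_l|\ge-\fb\quad\text{for }\theta_l\le\theta\le\theta_{l-1}.
\end{equation}
For $\theta_0\le\theta\le1/4$ we use instead $l=0$, the point $\zeta=1+i\theta$, and \eqref{top}.

\smallskip\noindent\underline{Step 3: comparison with $D_r$.} Put $M_0=hM(-\kappa)$. At the points just found, $\|\tM_l^{-1}\|_{H^0\to H^1}\le h^{-C}$, by \eqref{W}, \eqref{top}, and \eqref{tMinv}. The operator $E^*$ maps $\mathcal H$ boundedly into $L^2(\Gamma)$, by elliptic regularity. So by \eqref{MB}, $K=M_0-\tM_l$ maps $H^{1/2}$ into $H^0$ with norm at most $h^{-C}$. Hence $\tM_l:H^{1/2}\to H^{-1/2}$ is Fredholm of index zero. It has the right inverse $M_0^{-1}+\tM_l^{-1}KM_0^{-1}$, so it is invertible, with an inverse of norm at most $h^{-C}$.

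With $\hat B$ and $R$ as in Lemma~\ref{lem-up}, \eqref{MB} gives
\[
d_l=\det\big(\tM_l^{-1}M_0(I-\hat B)\big)\,D_r=\det\big(I+\tM_l^{-1}(F_l+M_0R)\big)\,D_r .
\]
Here $F_l$ has rank at most $\fb$ and norm at most $h^{-C}$. By \eqref{up} with $b=h^{-C}$, the logarithm of the modulus of the last determinant is at most $\fb$. The proposition now follows from \eqref{dl}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Let $t=h^{-2}$ and $\delta=h^{1-2\eps}$. Regard $\mu$ as a measure in the $\zeta$-plane. Then $N(t)-N_D(t)=\mu(\{|\zeta|\le1\})$. Let $n_\delta$ be the number of Dirichlet eigenvalues of the two media in $[t-4\delta t,t+4\delta t]$.

We use a standard consequence of the Poisson--Jensen formula. Let $w$ be subharmonic in a disc. Assume that the average of $w^+$ over the disc is at most $a$, and that $w\ge-a$ at some point of the concentric disc of half the radius. Then, on the concentric disc of $3/4$ of the radius, the average of $|w|$ and the mass of $\Delta w$ are $O(a)$.

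For $\delta\le|\theta|\le1/4$, the function $u$ is subharmonic in the disc $B(1+i\theta,|\theta|)$. By \eqref{uup} and Proposition~\ref{pro-low}, the average of $|u|$ and the mass of $|\mu|$ on $B(1+i\theta,3|\theta|/4)$ are at most $\fb$. On $B(1,4\delta)$, apply the same argument to the subharmonic function $u+\sum_i\log(|\zeta-\zeta^i|/8\delta)$, where the $\zeta^i$ are the $n_\delta$ rescaled Dirichlet eigenvalues in its closure. On $B(1,3\delta)$, the average of $|u|$ and the mass of $|\mu|$ are then $\lesssim\fb+n_\delta$.

Write $\zeta=e^{s+i\theta}$, and put $\tau(\theta)=(\delta^2+\sin^2(\theta/2))^{1/2}$. For a small constant $c>0$ let $\mathcal C=\{|s|\le c\,\tau(\theta)\}$. In a fixed neighborhood of $\zeta=1$, the set $\mathcal C$ is covered by $B(1,3\delta)$ and by $O(\log(1/h))$ of the discs above, with dyadic values of $|\theta|$. On each of them $\tau$ is comparable to the radius. On the rest of $\mathcal C$ we have $\tau\gtrsim1$, and Lemma~\ref{lem-low} applies. Therefore
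\[
|\mu|(\mathcal C)+\iint_{\mathcal C}|u|\,\tau^{-2}\,ds\,d\theta\lesssim\fb+n_\delta .
\]
Let $\Phi$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. The function $\Phi(s/c\tau(\theta))$ agrees with the indicator function of $\{|\zeta|\le1\}$ outside $\mathcal C$. Its Laplacian is $O(\tau^{-2})$ and is supported in $\mathcal C$. Testing $\Delta u=2\pi\mu$ against it, we obtain
\[
|N(t)-N_D(t)|\lesssim t^{\frac{d-1}2+C\eps}+n_\delta .
\]
For smooth coefficients, $N_D(t)=\mathbf c\,t^{d/2}+O(t^{(d-1)/2})$; see \cite{Se} and \cite[Section 17.5]{Ho85}. Hence $n_\delta\lesssim t^{(d-1)/2+\eps}$. Since $\eps$ can be taken arbitrarily small, the proof is complete. \qed

\section{Examples}\label{sect-ex}

In all the examples, $\Omega$ is the unit ball.

\begin{example}[the exponents are optimal]
Let $\omega=2/(1+|x|^2)$, $A_1=\omega^{d-2}I$, $\Sigma_1=\omega^d$, $A_2=2A_1$, and $\Sigma_2=2\Sigma_1$. Then \eqref{C1} and \eqref{C2} hold. The problem decouples into the Dirichlet problem for $u_1-u_2$ and the Neumann problem for $u_1-2u_2$, both for the Laplacian of the round hemisphere. So $N$ is the counting function of the sphere $\mathbb S^d$, which has jumps of order $t^{(d-1)/2}$. Counting even and odd spherical harmonics also gives $N(t)-N_D(t)\gtrsim t^{(d-1)/2}$.
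\end{example}

\begin{example}[the role of \eqref{C2}]
Let $A_1=I$, $\Sigma_1=1$, and $A_2=I+\chi(|x|)(I-|x|^{-2}x\otimes x)$. Here $\chi\ge0$ is smooth, vanishes near $0$, and satisfies $\chi(1)=1$. Then \eqref{C1} holds, and $A_2\nabla u=\nabla u$ for radial $u$. If $\Sigma_2=1$, every radial solution of $\Delta u+\lambda u=0$ gives an eigenfunction $(u,u)$. So every $\lambda$ is an eigenvalue. That ellipticity does not imply discreteness was first observed in \cite{LVa}.

Now let $\Sigma_2=1+\psi$, where $\psi\ge0$ is smooth, radial, non-zero, and supported in $\{|x|<1/2\}$. A solution of \eqref{TE} with $\lambda=-1$ satisfies
\[
(a_{2,-1}-a_{1,-1})(u_2,u_2)+a_{1,-1}(u_2-u_1,u_2-u_1)=0 .
\]
Hence $u_1=u_2$, and this analytic function vanishes where $\psi>0$. So $-1$ is not an eigenvalue, and the Weyl law holds by Theorem~\ref{thm2}. On the other hand, the rotational average of a generalized eigenfunction is a radial generalized eigenfunction, or zero. Its two components coincide for $|x|>1/2$, by uniqueness for ordinary differential equations and induction along the Jordan chain. So all generalized eigenfunctions are orthogonal to $(\phi,-\phi)$, for every radial $\phi$ supported in $\{|x|>1/2\}$. They are not complete.
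\end{example}

\begin{example}[the role of \eqref{C1}]
Let $\phi$ solve $\Delta\phi=\phi$ with $\phi=1$ on $\Gamma$, and let $b=\partial_\nu\phi\in(0,1/d)$. Take $A_1=I$, $\Sigma_1=1$, $A_2=\phi^2I$, and $\Sigma_2=2\phi^2$. Then \eqref{C2} holds. With $v=\phi u_2$, the problem becomes
\[
\Delta u_1+\lambda u_1=0,\quad\Delta v+(2\lambda-1)v=0\ \text{ in }\Omega,\qquad u_1=v,\quad\partial_\nu u_1=\partial_\nu v-bv\ \text{ on }\Gamma .
\]
On spherical harmonics of degree $l$, the Dirichlet-to-Neumann map of $\Delta+\lambda$ is multiplication by $g_l(\lambda)=l-2\lambda\sum_k(j_k^2-\lambda)^{-1}$. Here the $j_k>l$ are the positive zeros of $J_{l+d/2-1}$, and $\sum_kj_k^{-2}=1/(4l+2d)$. For large $l$ and $|\lambda|\le l^2/4$, the eigenvalue equation is thus
\[
0=g_l(\lambda)-g_l(2\lambda-1)+b=b+\frac{\lambda-1}{2l+d}+O\Big(\frac{1+|\lambda|^2}{l^3}\Big).
\]
Only finitely many $l$ contribute to a bounded set of $\lambda$. For each $l$, the function $g_l(\lambda)-g_l(2\lambda-1)$ tends to $-\infty$ as $\lambda\to-\infty$. So the spectrum is discrete. For every large $l$ there is a real root $\lambda=-2bl+O(1)$. Counting spherical harmonics, we find
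\[
N(t)\ge\Big(\frac2{(d-1)!}+o(1)\Big)\Big(\frac t{2b}\Big)^{d-1}.
\]
This contradicts the Weyl law for $d\ge3$. It also does so for $d=2$, where $1/b>2$ and $\mathbf c=3/4$.
\end{example}

\end{document}
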